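\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mot}{\mathrm{mot}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\title{The Serre series of an Artin $n$-stack\\ in the Grothendieck ring of stacks}
\author{Claude}
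\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $X$ be a scheme of finite type over the ring of integers $\OO$ of a number field $k$. Let $K$ be a non-archimedean local field whose valuation ring $R$ is an $\OO$-algebra, let $\omega$ be a uniformizer, and write $\tau_n$ for reduction to $R_n=R/\omega^{n+1}$. The Serre series and the Poincaré series of $X$ are
\[
P_{X,K}(T)=\sum_{n\ge0}\#\tau_nX(R)\,T^n,\qquad
\widetilde P_{X,K}(T)=\sum_{n\ge0}\#X(R_n)\,T^n .
\]
They are rational when $K$ has characteristic zero (see \cite{De}). Denef and Loeser raised the question of finding a canonical series, over a localization of the Grothendieck ring of varieties, which specializes to $P_{X,K}$ for almost all $K$ (\cite{DL2}, Section 6.3). They constructed a canonical rational series after passing to Chow motives \cite{DL1}.

If $X$ is an Artin $n$-stack, strongly of finite type over $\OO$, then $X(R_n)$ is a space with finite homotopy groups. Following Toën \cite{To}, one gives a component $x$ the mass
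\[
\#\{x\}=\prod_{i>0}|\pi_i(X(R_n),x)|^{(-1)^i},
\]
and the two series are defined as before. For $X$ flat over $\OO$, the main theorem of Balwe (\cite{Ba}, Thm.~6.3) gives a rational series which specializes to $P_{X,K}$ for almost all completions $K$ of $k$. Its coefficients are ``pseudo-functions'', that is, compatible families of motivic functions on the schemes mapping to $X$. They lie in a ring which depends on $X$, and the sum over the points of $X$ is taken only after specialization. Whether they descend to $X$ and can be integrated there is left open (\cite{Ba}, Remarks 5.8 and 5.9).

We will construct the series in Toën's Grothendieck ring of Artin stacks, tensored with $\Q$. Let $X$ be any Artin stack strongly of finite type over a field of characteristic zero. We define a canonical class of the $n$-jets which lift to arcs, and we prove that the generating series $P^{\mot}_X(T)$ of these classes is rational (Theorem \ref{main}). Rationality already holds in the relative Grothendieck ring over $X$, and no condition is placed on the stabilizers. If $X$ is defined over $\OO$, flat or not, then $P^{\mot}_X$ specializes to $P_{X,K}$ for every local field of large residue characteristic, whatever its characteristic and ramification (Theorem \ref{special}). The same statements hold for the Poincaré series.

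For varieties, and more generally for Toën's special stacks, the coefficients lie in a localization of $K_0(\mathrm{Var}_k)\otimes\Q$. This answers the question of Denef and Loeser without passing to motives (Corollary \ref{varieties}). For general stacks, point counts of varieties do not suffice (Proposition \ref{elliptic}).

There are two main steps. The first is to define the class of the image of a morphism by an idempotent in a Burnside ring, and to show that this class is compatible with motivic integration. We use Galois stratification as in \cite{DL1} and \cite{Ha}, but over $\omega$-free PAC fields, where every finite group occurs as a decomposition group. The second step is descent. An identity which holds on an atlas is not known to hold on the stack. We therefore construct algebraic models of the transversal singularities of $X$ over coarse moduli spaces, and compare them with $X$ using only fibrations whose classes are invertible.

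The specialization depends on a counting theorem which also covers the exceptional primes and arbitrary weights (Theorem \ref{count}). If $x$ is given the weight $\prod_i|\pi_i(X(R_n),x)|^{-s_i}$ with $s_i\in\mathbb C$, both series are rational, with one denominator for all local fields of characteristic zero or of large characteristic. For schemes this follows from the work of Cluckers and Halupczok \cite{CH}, on which our proof rests. For $1$-stacks and $s=0$, rationality of the Poincaré series over $\Q_p$ is due to Aizenbud and Avni \cite{AA}, who deduce it from \cite{HMR} (see also \cite{Ng1}). Complex weights were studied for certain unipotent groups in \cite{Li}. We do not treat local fields of small positive characteristic. That case contains an open problem on Igusa's zeta function (Remark \ref{range}).

\begin{convention}\label{conv}
The following notation is used throughout.
\begin{itemize}
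\item[(1)] Artin stacks are those of \cite{TV} and \cite{To}, and ``sft'' means strongly of finite type over a noetherian base. Fibre products are homotopy fibre products. An \emph{atlas} is a smooth surjection from an affine scheme of finite type. An atlas of a $g$-geometric stack is $(g-1)$-representable, and $(-1)$-geometric means affine. A \emph{stratification} is a finite partition into reduced locally closed substacks.
\item[(2)] The residue field of a local field $K$ is $F$, of cardinality $q$ and characteristic $p$. A bar denotes reduction to $F$, and $\ord\omega=1$.
\item[(3)] An sft stack $X$ has a cotangent complex $L_X$, bounded above and with coherent cohomology \cite{TV}. Let $B\to B_0$ be a surjection with square-zero kernel $I$. A point $\xi\in X(B_0)$ has a functorial obstruction in $\mathrm{Ext}^1(\xi^*L_X,I)$. If it vanishes, the lifts of $\xi$ to $B$ form a torsor under $\mathrm{Map}(\xi^*L_X,I)$. Smoothness means that $L_X$ is perfect with Tor-amplitude in degrees $\ge0$, and its rank is then the relative dimension.
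\end{itemize}
\end{convention}

\section{Lifting points to an atlas}

We need an atlas to which all points over finite fields lift. For $1$-stacks one is constructed in \cite{AA}, and we extend that argument. A similar use of symmetric powers is made in (\cite{Ba}, Lemma 3.1).

\begin{lemma}\label{weil}
Let $X$ be a $g$-geometric sft stack with $g\ge0$, let $U\to X$ be an atlas, and let $d\ge1$. There is a smooth surjection $X'\to X$, with $X'$ sft and $(g-1)$-geometric, which has the following property. A point of $X$ over a field $F$ lifts to $X'(F)$ whenever it lifts to $U$ over a separable extension of degree $d$. Consequently every field-valued point of $X$ lifts to some atlas.
\end{lemma}

\begin{proof}
Let $B$ be the affine scheme of separable monic polynomials of degree $d$, and $B'\to B$ the universal root. Let $X'$ be the Weil restriction of $U\times B'$ along $X\times B'\to X\times B$. Over a finite étale cover of $B$ it becomes the $d$-th fibre power of $U$ over $X$. This is sft, $(g-1)$-geometric, and smooth and surjective over $X$, and these properties descend. The lifting property holds because a finite separable extension is monogenic.

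For the last statement, the fibre of $U$ over a field-valued point is smooth and non-empty, so it has a point over a finite separable extension. Now use induction on $g$.
\end{proof}

\begin{lemma}\label{bounded}
Let $f:U\to X$ be an atlas of an sft stack over $\Z$. There is a $d$ such that, for every finite field $F$, each $x\in X(F)$ lifts to $U$ over the extension of degree $d$.
\end{lemma}

\begin{proof}
It suffices to find a lift over an extension of bounded degree. Let $V$ be an atlas of $U\times_XU$. The set $O$ of points of $U(\bar F)$ whose image is isomorphic to $x$ over $\bar F$ is non-empty and Galois-stable. It is a fibre of the constructible image of $V$ in $U\times U$, so its complexity is bounded. After an extension of bounded degree, an irreducible component $O_1$ of its closure is defined over $F$. Both $O_1$ and the closure of $O_1\setminus O$ have bounded degree. By the Lang--Weil estimate, after a further bounded extension there is a point $u\in O\cap U(F)$.

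Let $I$ be the stack of isomorphisms from $f(u)$ to $x$. The fppf sheaves $G_i=\pi_i(X,f(u))$ are group schemes of finite type (\cite{To}, Cor.~2.9), and the fppf sheaf $\pi_0(I)$ is a $G_1$-torsor. The fibre of $V$ over $(u,u)$ surjects onto $G_1$, so $G_1$ has a bounded number of geometric components. After a bounded extension the torsor has a geometrically connected component, and so it has a rational point by Lang's theorem.

The obstructions to lifting this point to $I(F)$ lie in Galois cohomology groups $H^{i}(F,M_i)$ with $i\ge2$, where $M_i\cong G_i(\bar F)$ as a group. They vanish because $M_i$ is torsion and $F$ has cohomological dimension $1$.
\end{proof}

We call an atlas \emph{good} if it has constant relative dimension and every point over a finite field lifts to it.

\begin{proposition}\label{good}
Every sft stack over a finitely generated ring has a good atlas.
\end{proposition}

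\begin{proof}
Such a stack is sft over $\Z$. Lemmas \ref{bounded} and \ref{weil}, with induction on $g$, give an atlas with the lifting property. Multiply its components by affine spaces to make the relative dimension constant.
\end{proof}

\begin{lemma}\label{hensel}
Let $R$ be a complete discrete valuation ring and let $B$ be $R$, or $R_m$ with $m\ge n$. If $Y$ is a smooth sft stack over $B$, every point of $Y(R_n)$ lifts to $Y(B)$. In particular, for an atlas $f:U\to X$, a point $u\in U(R_n)$ lifts to $R$ if and only if $f(u)$ does.
\end{lemma}

\begin{proof}
For affine $Y$ this is Hensel's lemma. Let $Y$ be $g$-geometric and $y\in Y(R_n)$. By Lemma \ref{weil} there is an atlas $V\to Y$ to which $\bar y$ lifts. By induction on $g$, applied to $V\times_Y\Spec R_n$, the point $y$ lifts to $V(R_n)$, and hence to $V(B)$. For the last statement, take $Y$ to be the fibre of $f$ over a lift of $f(u)$.
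\end{proof}

\begin{remark}
Lemma 3.4 of \cite{Ba} asserts that one atlas works for all fields. This fails for $X=K(\mathbb G_m,2)$ over $\Q$. An atlas $U$ is a smooth variety, so the class in $H^2(U,\mathbb G_m)$ which defines it has finite order, whereas $\pi_0X(\Q)=\mathrm{Br}(\Q)$ has unbounded exponent. We use neither that lemma nor its consequences.
\end{remark}

\section{Counting points over local fields}

Let $X$ be an sft $\nu$-stack over a finitely generated ring $A$. Let $K$ be a local field and $\iota:A\to R$ a homomorphism. All points of $X$ are taken over $\iota$. For $s\in\mathbb C^\nu$ put
\[
Z_{X,\iota}(T;s)=\sum_{n\ge0}T^n\sum_{x\in\tau_n\pi_0X(R)}\ \prod_{i=1}^{\nu}|\pi_i(X(R_n),x)|^{-s_i},
\]
and define $\widetilde Z_{X,\iota}$ by summing over all of $\pi_0X(R_n)$. For $s_i=(-1)^{i+1}$ these are the Serre and Poincaré series.

\begin{lemma}\label{mass}
\textup{(1)} The space $X(R_n)$ has finitely many components and finite homotopy groups. For $i\ge1$, the order of $\pi_i(X(R_n),x)$ is a power of $p$ times a divisor of $|\pi_i(X(F),\bar x)|$.

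\textup{(2)} Let $f:U\to X$ be a good atlas of relative dimension $d$. For $\bar u\in U(F)$ put $w(\bar u)=\#(U\times_X\bar u)(F)>0$. Then for every function $\phi$ on $\pi_0X(R_n)$,
\begin{equation}\label{atlas}
\sum_x\phi(x)\,\#\{x\}=q^{-nd}\sum_{u\in U(R_n)}\frac{\phi(f(u))}{w(\bar u)} .
\end{equation}
\end{lemma}

\begin{proof}
Finiteness for $n=0$ is (\cite{To}, Prop.~3.5). By Convention \ref{conv}(3), a non-empty fibre of $X(R_{j+1})\to X(R_j)$ has finitely many components, and its homotopy groups are finite $F$-vector spaces. This gives (1).

For a smooth stack of relative dimension $d$, these fibres are non-empty and have mass $q^d$. Hence $\#(U\times_Xx)(R_n)=q^{nd}w(\bar u)$, where $\bar u$ is any lift of $\bar x$. By the homotopy exact sequence, the number of points of $U(R_n)$ above $x$ is $\#(U\times_Xx)(R_n)\cdot\#\{x\}$ (compare \cite{Ba}, Lemma 4.1). This gives (2).
\end{proof}

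In this section, ``definable'' refers to the language of \cite{CH}. Its sorts are $K$, $\Z$ and the residue rings $R/N\omega R$, and it has angular component maps $\ac_N$ to these rings. For a tuple $g$ of polynomials over $\Z$ and a point $x$ with coordinates in $R$, let $\ord g(x)$ be the tuple of orders. We put $0$ in the places where $g_j(x)=0$, since this vanishing is recorded by $\ac_Ng(x)$.

Let $N,E\ge1$. Two vectors $\gamma,\gamma'\in\N^l$ lie in the same \emph{$(N,E)$-cell} if they are congruent modulo $N$ and the following holds for each linear form $\ell$ with integer coefficients in $[-N,N]$: the numbers $\ell(\gamma)$ and $\ell(\gamma')$ are equal, or both $>E$, or both $<-E$. A function is \emph{$N$-elementary} if it is a finite sum of terms $P(\gamma)q^{\ell(\gamma)}$, where $P$ is a real polynomial of degree at most $N$ and $\ell$ has coefficients in $N^{-1}\Z\cap[-N,N]$. To enlarge $N$ will mean to replace it by a multiple.

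\begin{lemma}\label{structure}
Let $D\subset R^a\times\N^b\times\Xi\times R^r$ be definable, where $\Xi$ is a product of residue rings. Let $\mu(x,y,\eta)$ be the Haar measure of the fibre $D_{x,y,\eta}\subset R^r$. There are $N$ and $g$ such that the following holds whenever $N\ne0$ in $K$.

The number $\mu(x,y,\eta)$, and whether $D_{x,y,\eta}$ is empty, depend only on $\eta$, $\xi=\ac_Ng(x)$ and $\gamma=(\ord g(x),y)$. Fix $\eta$ and $\xi$, and put $E=N(1+\ord N)$. On each $(N,E)$-cell, emptiness does not depend on $\gamma$, and $\mu$ is given by an $N$-elementary function. If $p\nmid N$, these descriptions depend on $K$ only through $F$.
\end{lemma}

\begin{proof}
We use two results of \cite{CH}. They are stated in characteristic zero, and extend to large positive characteristic by (\cite{CL2}, Section 9).

By (\cite{CH}, Thm.~4.1.1), $\mu$ is given by an expression independent of $K$. It is a finite sum of products of definable integer-valued functions $\alpha$, powers $q^\alpha$, constants $(1-q^i)^{-1}$, and cardinalities of definable families of sets in the residue rings.

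By (\cite{CH}, Thm.~5.1.2), every formula is equivalent to one with quantifiers only over residue rings. In it, $x$ occurs only through $\ord g(x)$ and $\ac_Ng(x)$, for suitable $g$ and $N$. Integer terms occur only in inequalities, in congruences, and as arguments of the maps $j\mapsto\omega^j$ to the residue rings, which are set equal to zero outside $0\le j\le\ord N$. Hence, after enlarging $N$, the truth of the formula is constant on cells once the residue ring variables are fixed.

It remains to treat a definable function $\alpha$. The points $(\gamma,\alpha)$ and $(\gamma,\alpha+N)$ cannot both lie on its graph, so they lie in different cells. Thus $|\ell(\gamma,\alpha)|\le E+N^2$ for one of the forms $\ell$ involving $\alpha$. So $\alpha=\ell'(\gamma)+e$, where $\ell'$ belongs to a fixed finite set and $|e|\le E+N^2$. Substitute this into the description of the graph. After enlarging $N$ again, each such equation holds on a union of cells, as required. Finally, if $p\nmid N$, then $\ord N=0$ and all the residue rings used are equal to $F$.
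\end{proof}

\begin{lemma}\label{cells}
Given $l$ and $N$, there is a constant $C$ such that every $(N,E)$-cell in $\N^l$ is a finite disjoint union of sets $\gamma_0+\N\epsilon_1+\dots+\N\epsilon_j$. Here the $\epsilon_i\in N\N^l$ are linearly independent, $|\epsilon_i|\le C$ and $|\gamma_0|\le CE$.
\end{lemma}

\begin{proof}
A cell is a fibre $\Phi_e$ of one of finitely many Presburger sets $\Phi\subset\N^{l'}\times\N^l$. The parameter $e$ lists $E$ and the values $\ell(\gamma)+E$ for those forms with $|\ell(\gamma)|\le E$. Each $\Phi$ is a finite disjoint union of translates of monoids generated by linearly independent vectors \cite{ES}. A generator with non-zero component in $\N^{l'}$ can be used only $O(E)$ times in $\Phi_e$. The other generators are the $\epsilon_i$. They are divisible by $N$ because a cell lies in one congruence class.
\end{proof}

The next lemma allows us to raise the orders of homotopy groups to complex powers.

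\begin{lemma}\label{rigid}
Let $h(y)=\sum_aP_a(y)q^{a\cdot y}$, where the $P_a$ are real polynomials and $a$ runs over $\Z^j\cap[-C,C]^j$. Suppose that $h(\N^j)\subset\Lambda p^{\Z}$ for a finite set $\Lambda$ of positive numbers. Then $h(y)=h(0)q^{a\cdot y}$ for one such $a$.
\end{lemma}

\begin{proof}
Let $j=1$. The ratios $h(y+1)/h(y)$ lie in a closed discrete subset of $\mathbb R_{>0}$. They tend to $q^a$, where $a$ is the largest exponent present. So the exponential polynomial $h(y+1)-q^ah(y)$ vanishes for large $y$, and hence identically.

In general it follows that $\log_qh$ is affine in each variable separately, with integer slopes in $[-C,C]$. It is therefore a polynomial whose partial derivatives are bounded on $\N^j$, and so it is affine.
\end{proof}

\begin{theorem}\label{count}
Let $X$ be an sft $\nu$-stack over a finitely generated ring $A$. There are an integer $N\ge1$, a finite set $\Sigma\subset A$, and finitely many triples $(a_j,b_j,c_j)\in\Z\times\Z_{>0}\times\N^\nu$ with the following properties. Let $K$ be any local field in which $N\neq0$, let $\iota:A\to R$ be any homomorphism, and let $s\in\mathbb C^\nu$.
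\begin{itemize}
\item[(1)] The product
\[
Z_{X,\iota}(T;s)\prod_j\bigl(1-q^{a_j-c_j\cdot s}\,T^{b_j}\bigr)
\]
is a polynomial in $T$ of degree at most $N\bigl(1+\ord N+\sum_a\ord\iota(a)\bigr)$, where $a$ runs over the elements of $\Sigma$ with $\iota(a)\ne0$.
\item[(2)] If $p\nmid N$, then $Z_{X,\iota}$ depends only on the map $A\to F$ and on the orders and angular components of the $\iota(a)$, $a\in\Sigma$.
\end{itemize}
The same holds for $\widetilde Z_{X,\iota}$.
\end{theorem}

\begin{proof}
By choosing generators of $A$, we view $\iota$ as a point with coordinates in $R$. Let $f:U\to X$ be a good atlas of relative dimension $d$, with $U\subset\A^r_A$. Let $D$ be the definable set of triples $(\iota,u,n)$ such that $u\in R^r$ reduces modulo $\omega^{n+1}$ to a point of $\tau_nU(R)$. For $\widetilde Z$ use $U(R_n)$ instead. On $D$ put $h_i=|\pi_i(X(R_n),f(u))|$.

For $i\ge1$, let $\Omega^i\to U$ be the $i$-fold loop stack of $X$ at $f$, which is sft. Let $\lambda_i$ be the mass of the fibre of $\Omega^i(R_n)$ over $u$. The components of a loop space are all equivalent, so
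\[
\lambda_i=\prod_{j\ge i}h_j^{(-1)^{j-i}},\qquad h_i=\lambda_i\lambda_{i+1}.
\]
Choose a good atlas $V_i\subset\A_A^{r_i}$ of $\Omega^i$, of relative dimension $d_i$. By (\ref{atlas}),
\[
\lambda_i=q^{(n+1)r_i-nd_i}\sum_{\bar v\in V_i(F)}w_i(\bar v)^{-1}\mu_i(\iota,u,n,\bar v).
\]
Here $\mu_i$ is the measure of the set of lifts $v\in R^{r_i}$ of $\bar v$ which give a point of $V_i(R_n)$ above $u$. Apply Lemma \ref{structure} to the $\mu_i$. We obtain $N_1$ and $g$ such that, for fixed $K$ and $\iota$, the $h_i$ depend only on
\[
\xi=\ac_{N_1}g(\iota,u)\quad\text{and}\quad\gamma=(\ord g(\iota,u),n),
\]
and are elementary on cells.

Let $\mu(\bar u,\xi,\gamma)$ be the measure of the set of $u$ which have these invariants and satisfy $(\iota,u,n)\in D$. By (\ref{atlas}) and Lemma \ref{hensel},
\begin{equation}\label{sum}
Z_{X,\iota}=\sum_{\bar u,\xi}\frac1{w(\bar u)}\sum_\gamma\mu(\bar u,\xi,\gamma)\,q^{(n+1)r-nd}\,T^n\prod_ih_i^{-s_i-(-1)^i},
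\end{equation}
where $\gamma$ runs over the values for which that set is non-empty. Apply Lemma \ref{structure} to $\mu$ with $x=\iota$, and let $\Sigma$ be the image in $A$ of the polynomials it provides. Every term of (\ref{sum}) now depends only on the data listed in (2), which proves (2).

Fix $K$, $\iota$, $\bar u$ and $\xi$, and let $E$ be the bound in (1). For a suitable $N$, independent of these choices, the range of $\gamma$ is a union of $(N,E)$-cells on which $\mu$ and the $h_i$ are $N$-elementary. Decompose the cells by Lemma \ref{cells}, and let $y\in\N^j$ be the coordinates on one piece. By Lemmas \ref{mass}(1) and \ref{rigid},
\[
h_i=h_i(0)\,q^{\sum_lc_{il}y_l},\qquad n=n_0+\sum_lb_ly_l .
\]
The $b_l$ and $c_{il}$ are uniformly bounded non-negative integers, and $n_0=O(E)$.

If $b_l=0$ then all $c_{il}=0$, since $h_i$ takes finitely many values for fixed $n$. Sum $\mu$ over the variables with $b_l=0$. The sum converges because the total measure is at most $1$. Let $S_l$ be the shift in one of the remaining variables. Then $\mu$ is killed by $\prod_{|a|\le C}(S_l-q^a)^C$ for a uniform $C$, and so is this sum.

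Hence the contribution of the piece becomes a polynomial of degree $n_0+O(1)$ after multiplication by a bounded number of factors $1-q^{a-c\cdot s}T^b$, with $(a,b,c)$ in a fixed finite set and $b>0$. Enlarging $N$ once more gives (1).
\end{proof}

\section{The class of an image}\label{image}

In this section and the next two, $k$ is any field of characteristic zero and stacks are sft over $k$.

For a stack $Z$, let $\KK(Z)$ be the $\Q$-vector space generated by the stacks over $Z$, modulo Toën's relations (\cite{To}, Def.~3.2):
\begin{itemize}
\item $[Y\sqcup Y']=[Y]+[Y']$;
\item $[Y]=[Y']$ if $Y\to Y'$ is an equivalence on geometric points;
\item $[Y]=[Y_0\times Y']$ if $Y\to Y'$ is Zariski locally trivial, over every affine scheme mapping to $Y'$, with fibre $Y_0$ an affine scheme or $K(\mathbb G_a,i)$.
\end{itemize}
This is a ring, with inverse images $\rho^*$ and direct images $\rho_!$. Put $\LL=[\A^1]$. Then $[K(\mathbb G_a,i)]=\LL^{(-1)^i}$ and $[GL_e][BGL_e]=1$, so $\LL$ and all $\LL^i-1$ are invertible. For a variety $Z$, the ring
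\[
\MM(Z)=\bigl(K_0(\mathrm{Var}_Z)\otimes\Q\bigr)\bigl[\LL^{-1},(\LL^i-1)^{-1}:i>0\bigr]
\]
therefore maps to $\KK(Z)$. By spreading out and noetherian induction, an element of $\MM(Z)$ is zero if its fibre over the residue field of each point is zero. A power series over one of these rings is \emph{rational} if its product with finitely many factors $1-\LL^aT^b$, with $a\in\Z$ and $b>0$, is a polynomial.

We call $\rho$ \emph{faithful} if $\rho^*$ is injective on $\KK$. Examples are $GL_e$-torsors and the map from the disjoint union of the strata of a stratification.

Let $\mathcal E$ be a perfect complex on $Z$ of Euler characteristic $d$, whose cohomology sheaves are locally free and lie in degrees $\le0$. A torsor under the stack of sections of $\mathcal E$ will be called a \emph{vector torsor of rank $d$}. A morphism is \emph{linear of rank $d$} if it is a composite of morphisms, each of which is a vector torsor of constant rank over the strata of its target, and these ranks add up to $d$. This notion is stable under base change.

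\begin{lemma}\label{linear}
If $\rho$ is linear of rank $d$, then $\rho_!\rho^*$ is multiplication by $\LL^d$. In particular $\rho$ is faithful.
\end{lemma}

\begin{proof}
It suffices to treat a vector torsor. After a faithful base change to frame bundles, the cohomology sheaves of $\mathcal E$ are free. Then $\rho$ is a tower of torsors under stacks $K(\mathbb G_a,i)$ with $i\ge0$. Such a torsor is trivial over every affine scheme.
\end{proof}

Let $Y\to Z$ be smooth. The geometric connected components of its fibres form a representable étale morphism $\pi_0(Y/Z)\to Z$ of finite type, compatible with base change. For schemes see \cite{Ro}. If only $Z$ is a scheme, choose atlases $V_0\to Y$ and $V_1\to V_0\times_YV_0$, and take the coequalizer of the étale sheaves $\pi_0(V_1/Z)\rightrightarrows\pi_0(V_0/Z)$. The general case follows by descent.

Now let $Y\to Z$ be arbitrary. By generic smoothness and noetherian induction, we can stratify $Z$ by substacks $Z_\alpha$, and stratify their preimages, so that two conditions hold. The disjoint union $Y_\alpha$ of the strata above $Z_\alpha$ is smooth over $Z_\alpha$, and $E_\alpha=\pi_0(Y_\alpha/Z_\alpha)$ is finite over $Z_\alpha$.

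\begin{definition}
Let $D$ bound the degrees of the $E_\alpha$. The \emph{class of the image} of $Y\to Z$ is
\[
\langle Y/Z\rangle=\sum_\alpha(Z_\alpha\to Z)_!\Bigl(1-\prod_{i=1}^D\Bigl(1-\frac{[E_\alpha]}i\Bigr)\Bigr)\in\KK(Z).
\]
For varieties the same formula defines an element of $\MM(Z)$.
\end{definition}

\begin{lemma}\label{welldef}
The class $\langle Y/Z\rangle$ is independent of all choices and commutes with base change. If $Y_1\to Y$ is linear, then $\langle Y_1/Z\rangle=\langle Y/Z\rangle$.
\end{lemma}

\begin{proof}
Let $G$ be a finite group. An element of its rational Burnside ring is determined by its marks, that is, by its numbers of fixed points under the subgroups $H\subset G$. For a $G$-set $E$ with at most $D$ elements, the mark of $1-\prod_{i\le D}(1-[E]/i)$ at $H$ is $1$ if $E^H\neq\emptyset$, and $0$ otherwise. So this element is independent of $D$, and it is the same for two $G$-sets which admit maps in both directions.

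By noetherian induction, it suffices to compare two choices over some non-empty open substack of $Z$, which we take smooth and connected. We may assume that one stratification $Y''$ of $Y$ refines the other, $Y'$. After shrinking $Z$, each connected component of $Y'$ contains a component of $Y''$ as a fibrewise dense open substack. This gives maps in both directions between $\pi_0(Y''/Z)$ and $\pi_0(Y'/Z)$. Now take $G$ to be the group of a Galois cover splitting both.

An admissible choice of strata pulls back to an admissible choice, which proves compatibility with base change. Finally, a vector torsor is smooth with geometrically connected fibres, so it does not change $\pi_0$.
\end{proof}

Let $J_nX$ be the jet stack $B\mapsto X(B[t]/t^{n+1})$. The functor $J_n$ preserves affine schemes of finite type, fibre products, smooth morphisms and epimorphisms. So $J_nX$ is sft, over any noetherian base (see \cite{Ba}, Section 2).

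\begin{definition}
For $m\ge n$, let $c_{m,n}(X)\in\KK(X)$ be the direct image of $\langle J_mX/J_nX\rangle$. In particular $c_{n,n}(X)=[J_nX]$.
\end{definition}

A \emph{family of pointed schemes} is an affine morphism $W\to S$ of finite type together with a section. Using the jets of the fibres centred at the section, we define $c_{m,n}(W/S)$ in the same way. When $S$ is a variety we take this class in $\MM(S)$. For example, for the cusp $y^2=x^3$ pointed at the origin, $c_{m,2}=1+(\LL-1)/2$ for large $m$.

\section{Families of pointed schemes}

We now prove rationality for a family of pointed schemes. The motivic integrals of \cite{CL1} take values in a Grothendieck ring of formulas, and our first task is to map that ring to $\MM$.

A field is PAC if every geometrically integral variety over it has a rational point. It is $\omega$-free if every finite embedding problem over it has a proper solution. We use two facts, in characteristic zero (see \cite{Ja} and \cite{FJ}, Chapter 27).
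\begin{itemize}
\item[(a)] Every field has a regular extension which is $\omega$-free and PAC.
\item[(b)] These fields form an elementary class. Two of them are elementarily equivalent over a common subfield $L$ if the algebraic closures of $L$ in them are $L$-isomorphic.
\end{itemize}
Let $\phi$ be a formula in the language of rings on a variety $Z$. By (b) and compactness, $\phi$ has a \emph{Galois stratification}. This consists of irreducible strata, a connected étale Galois cover of each, and a set of conjugacy classes of subgroups of each Galois group. Over an $\omega$-free PAC field, $\phi(z)$ holds exactly when the decomposition group of $z$ belongs to the given set.

\begin{lemma}\label{beta}
There is a unique class $\langle\phi\rangle\in\MM(Z)$ of the form $\sum a_i[E_i]$, with $a_i\in\Q$ and $E_i\to Z$ quasi-finite, such that $z\mapsto\sum a_i|E_{i,z}(F)|$ is the characteristic function of $\phi$ for every $\omega$-free PAC field $F\supset k$. It has the following properties.
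\begin{itemize}
\item[(1)] It is additive and multiplicative in $\phi$, and commutes with base change.
\item[(2)] If $\phi$ defines the image of the rational points of $Y\to Z$, then $\langle\phi\rangle=\langle Y/Z\rangle$.
\item[(3)] If a morphism $\rho:Z'\to Z$ maps the set defined by $\phi'$ bijectively onto the set defined by $\phi$, over every field, then $\rho_!\langle\phi'\rangle=\langle\phi\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
For existence, take on each stratum the element of the rational Burnside ring whose marks are the characteristic function of the given set of subgroups. For uniqueness, apply (a) to the intermediate fields of a Galois cover. This shows that every subgroup occurs as a decomposition group at the generic point. So the counting function determines the marks there, and noetherian induction applies.

Uniqueness gives (1). It also gives (2), because a smooth variety over a PAC field has a rational point exactly when it has a geometrically connected component.

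For (3), choose a Galois stratification of $\phi'$ whose strata have fibres of constant dimension over their images. Consider a stratum with a non-empty set of subgroups. Let $\zeta$ be its generic point, and $L$ the fixed field of one of these subgroups. Let $L_0$ be the algebraic closure of $k(\rho(\zeta))$ in $L$. The fraction field of $L\otimes_{L_0}L$ is regular over both factors. In an $\omega$-free PAC regular extension of it, both copies of $\zeta$ satisfy $\phi'$, and they have the same image. They must coincide, so $k(\zeta)\subset L_0$. Thus every stratum which contributes to $\langle\phi'\rangle$ is quasi-finite over $Z$, and (3) follows from uniqueness.
\end{proof}

For a variety $Z$ in the residue sort, the ring $\mathcal C(Z)$ of constructible motivic functions is the Grothendieck ring of formulas over $Z$, with $\LL$ and the $\LL^i-1$ inverted \cite{CL1}. Send a formula $\phi$ on $Z\times\A^r$ to the direct image of $\langle\phi\rangle$. By Lemma \ref{beta}(3), applied to graphs, this respects definable bijections. We obtain a ring homomorphism
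\[
\beta:\mathcal C(Z)\to\MM(Z),
\]
which commutes with direct images and with restriction to points.

Let $\mu$ be the motivic measure of \cite{CL1}, for which the unit polydisc has measure $1$. We use Fubini's theorem and change of variables, and two further facts. The measures of the fibres of a bounded definable family form a constructible function, whose value at a point is the measure of the fibre over the field of definition of that point (\cite{CL1}, Section 14.2). The generating series of a constructible function on $Z\times\N$ is rational over $\mathcal C(Z)$ (\cite{CL1}, Section 5.7).

\begin{lemma}\label{cylinder}
Let $C$ be a definable set with coefficients in $k((t))$, and let $\phi$ be a formula on $\A_k^{rn}$. Suppose that for every field $F\supset k$,
\[
C(F)=\{y\in F[[t]]^r:\phi(y\bmod t^n)\}.
\]
Then $\LL^{rn}\beta\mu(C)$ is the direct image of $\langle\phi\rangle$ in $\MM(k)$.
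\end{lemma}

\begin{proof}
We use induction on $n$, for all base fields at once. The case $n=0$ is the normalization of $\mu$. For $n>0$, let $\Phi\in\mathcal C(\A^r)$ be the measure of the fibres of reduction modulo $t$. Its direct image is $\mu(C)$. Its value at a point $z$ of $\A^r$ is $\LL^{-r}\mu(C_z)$, where $C_z=\{y:z+ty\in C\}$.

The induction hypothesis applies to $C_z$ over $k(z)$. It shows that $\LL^{rn}\beta\Phi$ and the direct image of $\langle\phi\rangle$ on $\A^r$ have the same fibre at every point. Hence they are equal.
\end{proof}

We also need Artin's uniform version of Greenberg's theorem (\cite{Ar}, Thm.~6.1). Given $n$ and a bound on the size and degree of a polynomial system, there is an $m$ with the following property. Over any field $F$, a solution modulo $t^{m+1}$ agrees modulo $t^{n+1}$ with a solution in $F[[t]]$.

\begin{proposition}\label{schemes}
Let $W\to S$ be a family of pointed schemes over an affine variety. For each $n$, the class $c_{m,n}(W/S)$ takes a constant value $c_n(W/S)$ for large $m$. The series $\sum c_n(W/S)T^n$ and $\sum c_{n,n}(W/S)T^n$ are rational over $\MM(S)$.
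\end{proposition}

\begin{proof}
The first statement follows from Artin's theorem and Lemma \ref{beta}(2). Embed $W$ in $S\times\A^r$ with the section at the origin. For $\sigma\in S(F[[t]])$ and $n\in\N$, let $C_{\sigma,n}$ be the set of $y\in F[[t]]^r$ which are congruent modulo $t^{n+1}$ to some $y'\in tF[[t]]^r$ with $(\sigma,y')\in W$. Its measure is a constructible function $\Phi(\sigma,n)$.

We restrict $\Phi$ to constant arcs $\sigma=s\in S(F)$. By Denef--Pas quantifier elimination, $\sigma$ enters the formulas defining $\Phi$ only through the orders and angular components of finitely many polynomials $g=\sum_it^ig_i$, where the $g_i$ have coefficients in $k$. At a constant arc, these are the index and the value of the first non-zero $g_i(s)$. The index is bounded, by noetherianity, so both are definable functions of $s$. Substituting them gives a constructible function $\Psi$ on $S\times\N$, with $S$ now in the residue sort, whose value at each point $(s,n)$ is $\mu(C_{s,n})$.

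Apply Lemma \ref{cylinder} over the residue field of each point of $S$. It gives
\[
c_n(W/S)=\LL^{r(n+1)}\beta\Psi(\cdot,n).
\]
The generating series of $\Psi$ is rational, and so the first series is rational. For the second, let $C_{\sigma,n}$ be the set of $y\in tF[[t]]^r$ with $(\sigma,y)\in W$ modulo $t^{n+1}$.
\end{proof}

\section{Rationality in the Grothendieck ring of stacks}\label{descent}

Let $X$ be an sft stack over $k$. Stratify it so that on each stratum $Z$ the sheaves $H^j(L_X|_Z)$, $j\ge-1$, are locally free of constant rank. For $i\le1$ let $\Theta^i$ be the dual of $H^{-i}(L_X|_Z)$, and let $\Theta$ be the dual of $\tau_{\ge0}(L_X|_Z)$. Thus $\Theta^0$ is the tangent bundle and $\Theta^1$ the obstruction bundle. Put
\[
e=\operatorname{rank}\Theta^0,\qquad\delta=e-\chi(\Theta),
\]
and let $Z'\to Z$ be the frame bundle of $\Theta^0$.

Let $x$ be a point of $Z'$ over a field $F$. To an Artin local $F$-algebra $B$ with residue field $F$, associate the set of components of the fibre of $X(B)\to X(F)$ over $x$. The stack $X$ takes fibre products along surjections of such algebras to homotopy fibre products. So this functor satisfies Schlessinger's conditions and has a hull \cite{Sc}.

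The frame identifies the cotangent space $\mm/\mm^2$ of the hull with $F^e$, and we speak of a \emph{framed hull}. An isomorphism is \emph{framed} if it induces the identity on $F^e$. Any two framed hulls at $x$ are related by a framed isomorphism.

\begin{lemma}\label{model}
There is a stratification of $Z'$ with the following property. For each stratum $Z''$ there are a morphism $\sigma:Z''\to S$ to an affine variety, a family of pointed schemes $W\to S$, and a basis of the conormal sheaf of its section. For every geometric point $x$ of $Z''$, the complete local ring of $W_{\sigma(x)}$ at its base point, with this basis, is a framed hull at $x$.
\end{lemma}

\begin{proof}
By noetherian induction, it suffices to do this on a non-empty open part of a given reduced locally closed substack $Z''$. By (\cite{To}, Cor.~2.5) we may assume that $Z''$ is a gerbe over its coarse moduli space $S$, and that $S$ is an integral affine variety. Geometric points of $S$ then correspond to isomorphism classes of geometric points of $Z''$.

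Put $F=k(S)$ and choose an atlas $f:U\to X$. There are a finite Galois extension $F'/F$, with group $\Gamma$, and a point $x\in Z''(F')$ above the generic point. After enlarging $F'$, the point $x$ is isomorphic to all its conjugates, and its image in $X$ lifts to some $u\in U(F')$.

\emph{An algebraic hull over $F'$.} Choose functions $z_1,\dots,z_l$ on $U_{F'}$ which vanish at $u$, and whose differentials give a basis of the dual of $\ker(T_uU\to\Theta^0_x)$. They are independent in $H^0(u^*L_{U/X})$, so $(f,z):U\to X\times\A^l$ is smooth at $u$. Their zero locus $W'$ is therefore smooth over $X$ at $u$, with tangent space $\Theta^0_x$. Its complete local ring $A'$ at $u$ is a framed hull at $x$.

\emph{Formal descent to $F$.} Let $\mathcal G$ be the group of ring automorphisms of $A'$ which preserve $F'$ and act on both $F'$ and $\mm/\mm^2=F'^e$ through one element of $\Gamma$. Each conjugate of $A'$ is again a framed hull at $x$, so $\mathcal G\to\Gamma$ is surjective.

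The kernel is the group of framed automorphisms. It is complete for the filtration by the subgroups acting trivially modulo $\mm^j$. The logarithm shows that the successive quotients are $\Q$-vector spaces. Since $H^2(\Gamma,-)$ vanishes on such spaces, $\mathcal G\to\Gamma$ splits by successive approximation. The invariants of $\Gamma$ form a framed $F$-algebra $A$ with $A\otimes_FF'=A'$.

\emph{Algebraization.} Embed $W'$ in $\A^r_{F'}$, with equations $\mathbf f$. Put $u$ at the origin, and arrange that the frame spans the first $e$ coordinate axes. Write $A=F[[y_1,\dots,y_r]]/(\mathbf g)$, where $y_1,\dots,y_e$ give the frame and the tuple $\mathbf g$ includes $y_{e+1},\dots,y_r$. The isomorphism $A'\cong A\otimes F'$ lifts to a substitution $\psi\equiv y\bmod(y)^2$. So there are matrices $M$ and $M'$ over $F'[[y]]$ with
\[
\mathbf f(\psi)=M\mathbf g,\qquad\mathbf g=M'\mathbf f(\psi).
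\]
Regard $\mathbf g$, $\psi$, $M$ and $M'$ as unknowns. Expanded in a basis of $F'$ over $F$, this is a polynomial system with a solution in $F[[y]]$. By Artin approximation (\cite{Ar}, Thm.~1.10), it has a solution in the henselization of $F[y]$ at the origin which agrees with the given one modulo $(y)^2$. The new $\mathbf g$ defines a pointed affine $F$-scheme $W$ in an étale neighbourhood of the origin. The new $\psi$ defines a map $W_{F'}\to W'$ which is étale at the base point and preserves frames.

\emph{Spreading out.} After shrinking $S$, the field $F'$ extends to a finite étale cover $S'\to S$, the point $x$ to a map $S'\to Z''$ over $S$, and $W$ to a framed family over $S$. The map $W_{F'}\to X$ extends to a map $W_{S'}\to X\times S'$. It is smooth along the section, and it takes the section with its frame to $x$. Every geometric point of $Z''$ is isomorphic to one coming from $S'$, and the lemma follows.
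\end{proof}

The family $W$ need not map to $X$, since the gerbe $Z''\to S$ need not have a section. To compare $W$ with $X$, we carry out Schlessinger's construction universally. Let $y=(y_1,\dots,y_e)$ and $\mm=(y)$.

\begin{lemma}\label{universal}
For each $m\ge1$ there are a faithful morphism $Z_m\to Z''$, an ideal $I_m\subset\OO_{Z_m}[y]$, and a morphism $\xi_m:\Spec A_m\to X$ extending $Z_m\to X$, where $A_m=\OO_{Z_m}[y]/I_m$. The algebra $A_m$ is locally free, and $\mm^{m+1}\subset I_m\subset\mm^2$. At each field-valued point, $(A_m,\xi_m)$ is the reduction modulo $\mm^{m+1}$ of a framed hull.
\end{lemma}

\begin{proof}
Put $I_1=\mm^2$. The extensions of $Z''\to X$ to $\OO[y]/\mm^2$ are the sections of $\Theta^{\oplus e}$. Those whose class in $(\Theta^0)^{\oplus e}$ is the frame form a vector torsor $Z_1\to Z''$, which carries a universal $\xi_1$.

Suppose that $Z_j$ has been constructed. Stratify it so that $I_j/\mm I_j$ is locally free. The obstruction to lifting $\xi_j$ to $\OO[y]/\mm I_j$ is a map of vector bundles
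\[
(\Theta^1)^\vee\to I_j/\mm I_j .
\]
Stratify again so that it has constant rank, and let $I_{j+1}/\mm I_j$ be its image. The lifts of $\xi_j$ to $\OO[y]/I_{j+1}$ form a torsor under the sections of $\Theta\otimes I_j/I_{j+1}$. Let $Z_{j+1}$ be the disjoint union of these torsors over the strata. It is faithful over $Z_j$ by Lemma \ref{linear}.

At a field-valued point, $I_{j+1}$ is the smallest ideal between $\mm I_j$ and $I_j$ over which $\xi_j$ lifts. This is the construction in the proof of (\cite{Sc}, Thm.~2.11), and continuing it gives a hull with ideal $I=\bigcap I_j$. It remains to check that $I_j=I+\mm^{j+1}$. If this holds for $j$, then $I+\mm^{j+2}$ lies between $\mm I_j$ and $I_{j+1}$, and $\xi_j$ lifts over it. By minimality it equals $I_{j+1}$.
\end{proof}

\begin{proposition}\label{compare}
For all $m\ge n$ we have, in $\KK(Z'')$,
\[
c_{m,n}(X)|_{Z''}=\LL^{-n\delta}\,\sigma^*c_{m,n}(W/S).
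\]
\end{proposition}

\begin{proof}
We may assume $m\ge1$, and it suffices to prove the identity on $Z_m$. For $j\le m$, let $P_j\to Z_m$ parametrize the centred $j$-jets of $\Spec A_m$, and put $Q_j=J_jX\times_XZ_m$. The morphism $\xi_m$ induces maps $P_j\to Q_j$. We claim that for $j<m$ the map
\[
P_{j+1}\to B_j:=P_j\times_{Q_j}Q_{j+1}
\]
is linear of rank $\delta$.

The map $P_{j+1}\to P_j$ is a torsor under $\OO^e$ over the closed substack where the obstruction vanishes. By the lifting property of a hull, every field-valued point of $B_j$ maps into this closed substack. Hence so does $(B_j)_{\mathrm{red}}$. Over $(B_j)_{\mathrm{red}}$, our map is thus the fibre of a map from an $\OO^e$-torsor to a $\Theta$-torsor. That map is equivariant for the tangent map $\OO^e\to\Theta$, which is an isomorphism on $H^0$. So our map is a torsor under the fibre of $\OO^e\to\Theta$. This complex has cohomology $\Theta^{i-1}$ in degree $i\le0$ and Euler characteristic $\delta$. The claim follows.

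Since $P_0=Q_0$, the map $\rho:P_n\to Q_n$ is linear of rank $n\delta$. The map $P_m\to P_n\times_{Q_n}Q_m$ is also linear. Lemma \ref{welldef} gives $\langle P_m/P_n\rangle=\rho^*\langle Q_m/Q_n\rangle$, and Lemma \ref{linear} then gives
\begin{equation}\label{hull}
c_{m,n}(\Spec A_m/Z_m)=\LL^{n\delta}\,c_{m,n}(X)|_{Z_m}.
\end{equation}

Let $H$ be the Hilbert scheme of ideals of $k[y]$ between $\mm^{m+1}$ and $\mm^2$, with universal quotient $\mathcal A$. Then $A_m$ and $\sigma$ define a morphism $Z_m\to H\times S$. Consider
\[
\theta=c_{m,n}(\Spec\mathcal A/H)-c_{m,n}(W/S)\in\MM(H\times S).
\]
Let $(h,s)$ be a point of the image of $Z_m$, with residue field $F$. Over an extension of $F$, both $\mathcal A_h$ and $\OO_{W_s}/\mm^{m+1}$ are truncations of framed hulls at one point. So the scheme of framed isomorphisms between them is non-empty. It is a torsor under the group of framed automorphisms, which is unipotent, and therefore it has an $F$-point.

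Centred jets of order at most $m$ depend only on these truncations. Hence $\theta$ has zero fibre at $(h,s)$. So $\theta$ vanishes on the constructible image of $Z_m$, and its pull-back to $Z_m$ is zero. Together with (\ref{hull}), this proves the identity.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be any sft Artin stack over a field $k$ of characteristic zero. For each $n$, the class $c_{m,n}(X)$ takes a constant value $c_n(X)$ for large $m$. The series
\[
\sum_{n\ge0}c_n(X)\,T^n\qquad\text{and}\qquad\sum_{n\ge0}[J_nX]\,T^n
\]
are rational over $\KK(X)$. In particular their direct images $P_X^{\mot}(T)$ and $\widetilde P_X^{\mot}(T)$ are rational over $\KK(k)$.
\end{theorem}

\begin{proof}
The disjoint union of the finitely many stacks $Z''$ is faithful over $X$. By Propositions \ref{compare} and \ref{schemes}, the classes $c_{m,n}(X)$ stabilize on each $Z''$, and hence on $X$.

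On $Z''$, each series is obtained from a rational series over $\MM(S)$ by substituting $\LL^{-\delta}T$ for $T$. Multiply the series over $X$ by a common denominator for all the $Z''$. The coefficients of high degree in the product vanish on every $Z''$, so they vanish in $\KK(X)$.
\end{proof}

A stack is \emph{special} if its groups $\pi_1$ are affine and its higher homotopy groups are unipotent. Varieties and $1$-stacks with affine stabilizers are special.

\begin{corollary}\label{varieties}
If $X$ is special, then $P_X^{\mot}$ and $\widetilde P_X^{\mot}$ are canonically defined and rational over $\MM(k)$.
\end{corollary}

\begin{proof}
All the stacks used in Sections \ref{image} and \ref{descent} are then special. So the proofs apply to the Grothendieck rings of special stacks. After tensoring with $\Q$, the ring of special stacks over $k$ is $\MM(k)$, by (\cite{To}, Thm.~1.1).
\end{proof}

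\section{Specialization to local fields}

Now let $k$ be a number field with ring of integers $\OO$. Spreading out a representative of $\alpha\in\KK(k)$ gives a number $\#\alpha(F)$ for each finite field $F$ over $\OO$ of large characteristic. Two representatives give the same numbers in large characteristic. Indeed, the first two of Toën's relations spread out. For the third, spread out the local trivializations over a good atlas of the base. Thus a rational series over $\KK(k)$ can be specialized, by counting points on the coefficients of its numerator and putting $\LL=q$ in its denominator.

\begin{theorem}\label{special}
Let $X$ be any sft Artin stack over $\OO$. There is a $p_0$ such that the following holds for every local field $K$ of residue characteristic $p>p_0$ and every homomorphism $\OO\to R$. The series $P^{\mot}_{X_k}(T)$ and $\widetilde P^{\mot}_{X_k}(T)$ specialize over $F$ to $P_{X,K}(T)$ and $\widetilde P_{X,K}(T)$.
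\end{theorem}

\begin{proof}
Apply Theorem \ref{count} with $A=\OO$. For large $p$, the integer $N$ and the non-zero elements of $\Sigma$ are units in $R$. By part (2) we may replace $R$ by $F[[t]]$. By part (1) and Theorem \ref{main}, the two series to be compared have a common denominator, and numerators of degree bounded independently of $K$. So only finitely many coefficients need to be compared. We may therefore fix $n$ and let $p_0$ depend on it. For the Poincaré series, both coefficients are $\#J_nX(F)$.

For the Serre series, choose a good atlas $U\to X$. Take $m$ so large that $c_{m,n}=c_n$ and that Artin's theorem applies to $U$. Spread out the strata and the covers $E_\alpha$ which define $\langle J_mX/J_nX\rangle$. Then $\#c_n(F)$ is the mass of the set of $x\in\pi_0J_nX(F)$ for which the fibre $E_x$ of the relevant cover has an $F$-point.

Lift $x$ to $u\in J_nU(F)$. The morphism
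\[
J_mU\to J_nU\times_{J_nX}J_mX
\]
is smooth with geometrically connected fibres, by Convention \ref{conv}(3). So the fibre of $J_mU$ over $u$ is partitioned into smooth varieties, taken from a bounded family, whose geometric components form the Galois set $E_x$. By the Lang--Weil estimate, for large $p$ this fibre has an $F$-point if and only if $E_x$ has one. By Artin's theorem, this means that $u$ lifts to $U(F[[t]])$. By Lemma \ref{hensel}, it means that $x$ lifts to $X(F[[t]])$.
\end{proof}

Finally, we show that stacks are needed as coefficients in general.

\begin{proposition}\label{elliptic}
There is a smooth $1$-stack $X$ over $\Z$ such that the constant term $\#X(\mathbb F_p)$ of its Serre series is not, for almost all $p$, a quotient of two fixed $\Q$-linear combinations of point counts of varieties.
\end{proposition}

\begin{proof}
The denominator of such a quotient is $O(p^C)$ for some $C$. Let $S\subset\A^2_\Z$ be the locus where $6ab(4a^3+27b^2)$ is invertible. Let $\mathcal E\to S$ be the elliptic curve $y^2=x^3+ax+b$, and let $X=B\mathcal E$. By Lang's theorem,
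\[
\#X(\mathbb F_p)=\sum_{s\in S(\mathbb F_p)}\frac1{|\mathcal E_s(\mathbb F_p)|}.
\]
Let $p$ be large, and let $\ell$ be a prime with $p+1<\ell<p+2\sqrt p$. By Hasse's bound, $\ell$ divides $|\mathcal E_s(\mathbb F_p)|$ only if the two are equal. By Deuring's theorem some elliptic curve over $\mathbb F_p$ has $\ell$ points. Apart from at most ten values of $\ell$, it has $j\ne0,1728$.

Each isomorphism class with $j\neq0,1728$ occurs $(p-1)/2$ times in $S(\mathbb F_p)$, and each such $j$ gives at most one class with $\ell$ points. So the number of terms equal to $1/\ell$ is $r(p-1)/2$ with $0<r<p$. It follows that $\ell$ divides the denominator of $\#X(\mathbb F_p)$.

The number of primes $\ell$ in this interval is unbounded as $p$ varies, since otherwise there would be only $O(\sqrt x)$ primes up to $x$. So the denominators are not $O(p^C)$.
\end{proof}

\begin{remark}\label{range}
The bound $p>p_0$ in Theorem \ref{special} cannot be removed. For the scheme $x(x-p)=0$ and a $p$-adic field $K$ we have $P_{X,K}=(1+T^{\ord p})/(1-T)$, which is not determined by the residue field. The same example shows that the degree in Theorem \ref{count}(1) must be allowed to grow linearly with the ramification.

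For a given stack, Theorem \ref{count} omits only the local fields of finitely many positive characteristics. We do not know whether the series are rational over those fields. For $g\in R[x_1,\dots,x_r]$, the hypersurface $X$ defined by $y(y-g(x))=0$ satisfies
\[
\#\tau_nX(R)=2q^{r(n+1)}-\#\{x\in R_n^r:g(x)=0\}.
\]
So a positive answer would imply the rationality of Igusa's zeta function in positive characteristic, which is an open problem (see \cite{Ng2}).
\end{remark}

\end{document}
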